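\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{nclaim}{Claim}

\newcommand{\U}{\mathcal U}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\OK}{\overline{K}}
\newcommand{\hH}{\widehat{H}}

\title{Idempotent types, isogenies, and groups\\ with f-generics in PRC fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Montenegro, Onshuus and Simon: up to finite index and a finite central kernel, a group with strong f-generics definable in a bounded PRC field is a finite index subgroup of a multi-semialgebraic group. The proof uses a stabilizer theorem for idempotent types, a lemma on isogenies, and a quotient of a semidirect product.
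\end{abstract}

\section{Introduction}

This paper reproves the main theorem of Montenegro, Onshuus and Simon \cite[Theorem 6.2]{MOS}. The argument has three steps, each of which replaces a longer part of theirs.

Section \ref{SStab} constructs a homomorphism from the connected component of a definable group to an algebraic group. In \cite{MOS} this requires a strengthening of Hrushovski's stabilizer theorem \cite{Hru12}, with two ideals, invariance on both sides and three auxiliary conditions. Other versions of the stabilizer theorem appear in \cite{RF}. Our observation is that the type being stabilized can be chosen to lie in its own stabilizer. For such a type the theorem takes a few lines (Theorem \ref{stab}), and invariance on the left is enough. Section \ref{SGroups} supplies the ideal to which it is applied.

The remaining sections concern bounded pseudo real closed (PRC) fields. These include the real closed fields, and Montenegro proved that they are NTP$_2$ \cite{Mon}. The structure theorem for their definable groups (Theorem \ref{main}) is modelled on the results of Hrushovski and Pillay for real closed and pseudofinite fields \cite{HP94}.

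Section \ref{SPRC} collects the facts on PRC fields that we need. In Section \ref{SAlg} we compare a type definable subgroup of an algebraic group with its topological closure. In \cite{MOS} this is done through cell decomposition, quantifier elimination and NTP$_2$ for an expansion by externally definable sets, an invariant definable type, and local stability theory. We use instead one geometric lemma: if $Y$ is definable and Zariski dense, then $Y^{-1}Y$ contains the image of an open set under an isogeny. Isogenies play a similar role over pseudofinite fields in \cite{HP95}.

In Section \ref{SMain} we build the multi-semialgebraic group. It is a quotient of a semidirect product, so there is no need to glue a group law from charts and check its axioms.

Here is an outline of the proof, whose overall plan is that of \cite{MOS}. After dividing by a finite central subgroup, $G^{00}_M$ is isomorphic to a Zariski dense subgroup $K$ of an algebraic group. The isogeny lemma extends this isomorphism to a subgroup $K'$ of finite index in the closure $\OK$. The required group is obtained from $\OK$ and a finite index subgroup of $G$ by identifying their two copies of $K'$, and the cosets of $\OK$ provide its charts.

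No result of \cite{MOS} is used. The published results on which we rely are stated as Facts. We also use basic forking calculus and basic algebraic geometry.

\section{S1 ideals and a stabilizer theorem}\label{SStab}

Let $\U$ be a monster model, $M$ a small model and $G$ an $M$-definable group. Parameter sets are small and contain $M$. Types are identified with their sets of realizations. Recall that $G^{00}_M$, the smallest subgroup of bounded index that is type definable over $M$, is normal in $G$ and contains $ab^{-1}$ whenever $a\equiv_M b$.

\begin{defi}
A proper ideal $\mu$ of definable subsets of $G$ is \emph{admissible} if it is $M$-invariant, is invariant under left translations, contains all sets that fork over $M$, and has the \emph{S1 property}: if $(b_i)_{i<\omega}$ is $M$-indiscernible and $\phi(x,b_0)\notin\mu$, then $\phi(x,b_0)\wedge\phi(x,b_1)\notin\mu$.
\end{defi}

Fix an admissible $\mu$ for the rest of this section. A type definable set is \emph{wide} if it is contained in no member of $\mu$, and $g$ is \emph{wide over $B$} if $\tp(g/B)$ is wide. A wide set contains elements that are wide over any prescribed $B$. If $g$ is wide over $B$ and $h\in G$ is $B$-definable, then $hg$ is wide over $B$. By compactness, S1 also holds for type definable sets.

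\subsection{Idempotent types}

Let $H$ be a second $M$-definable group, and let $\pr:G\times H\to G$ be the projection. We call an element or subset of $G\times H$ wide when its projection is. An element $(g,h)$, or its type over $M$, is \emph{balanced} if $\dcl(Mg)=\dcl(Mh)$.

If $p$ is balanced and $\gamma\in G\times H$, then $\pr$ is injective on $\gamma p$, so it commutes with intersections of subsets of $\gamma p$. This gives \emph{S1 inside $\gamma p$}: in an $M\gamma$-indiscernible sequence of wide type definable subsets of $\gamma p$, any two have wide intersection.

For a wide balanced type $p$ over $M$, put
\[
\St(p)=\{\gamma\in G\times H:\ \gamma p\cap p\text{ is wide}\}.
\]
This set is symmetric and contained in $pp^{-1}$. If $\gamma\in\St(p)$, there is $c\models p$ with $\gamma c\models p$, and $c$ can be taken wide over any prescribed set.

The next lemma is a case of Hrushovski's independence theorem for stable relations \cite[Section 2]{Hru12}. The idea of applying S1 inside single translates comes from \cite[Section 2.1]{MOS}.

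\begin{lem}\label{indep}
Let $p$ be wide and balanced, and let $\gamma\in G\times H$. The truth value of ``$\gamma c\in\St(p)$'' is the same for all $c\models p$ that are wide over $M\gamma$.
\end{lem}

\begin{proof}
Put $\delta=\gamma^{-1}$. The condition says that $\delta p\cap cp$ is wide. Fix a global $M$-invariant extension $r$ of $\tp(\delta/M)$, and let $\delta'$ realize $r$ over $Mc$. The type of $(\delta',c)$ over $M$ depends only on $r$ and $p$. So it suffices to show that $\delta p\cap cp$ is wide if and only if $\delta'p\cap cp$ is.

Inductively, let $\delta_n$ realize $r$ over $M\delta_{<n}c_{<n}$, and choose $c_n$ with $\delta_ic_n\equiv_M\delta c$ as pairs, for all $i\leq n$. This is possible because $\delta_0,\dots,\delta_n$ begins an $M$-indiscernible sequence and $\tp(c/M\delta)$, being wide with $c$ balanced, does not fork over $M$. Ramsey's theorem and compactness give an $M$-indiscernible sequence $(\delta_i,c_i)_{i\in\mathbb Q}$ in which $(\delta_i,c_j)$ has the type of $(\delta,c)$ for $i<j$, and the type of $(\delta',c)$ for $i>j$.

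Write $A_i=\delta_ip$ and $B_i=c_ip$, and suppose that $A_i\cap B_j$ is wide for $i<j$. By S1 inside $B_2$, applied to $(A_i\cap B_2)_{i<2}$, the set $A_0\cap A_1\cap B_2$ is wide. By S1 inside $A_0$, applied to $(A_0\cap A_{2k-1}\cap B_{2k})_{k\geq1}$, the set $A_3\cap B_2$ is wide. So $A_i\cap B_j$ is wide for $i>j$. The converse follows by reversing the order of $\mathbb Q$.
\end{proof}

\begin{defi}
A type $p$ over $M$ in $G\times H$ is \emph{idempotent} if it is wide and balanced, and $p\subseteq\St(p)$.
\end{defi}

The induction in the next proof is the one used in Hrushovski's theorem, in the form given in \cite[Theorem 2.12]{MOS}. When $p$ is idempotent, nothing else is needed.

\begin{thm}\label{stab}
If $p$ is idempotent, then $S=pp^{-1}p^{-1}$ is a group and $\pr(S)=G^{00}_M$. Moreover, $\gamma c\in\St(p)$ whenever $\gamma\in S$ and $c\models p$ is wide over $M\gamma$.
\end{thm}

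\begin{proof}
Let $S$ denote the group generated by $\St(p)$. We first prove the last assertion for this group. It holds for $\gamma=1$, since $p\subseteq\St(p)$. Suppose that it holds for $\gamma$, and let $\sigma\in\St(p)$. Choose $c\models p$, wide over $M\cup\{\gamma,\sigma\}$, with $\sigma c\models p$. Then $\sigma c$ is wide over $M\gamma$, so $\gamma\sigma c\in\St(p)$. By Lemma \ref{indep} the assertion holds for the product $\gamma\sigma$. As $\St(p)$ is symmetric, it holds on all of $S$. Consequently
\[
S\subseteq\St(p)\,p^{-1}\subseteq pp^{-1}p^{-1}\subseteq S.
\]

The group $\pr(S)$ is wide and type definable over $M$. If its index were unbounded, the Erd\H os--Rado theorem would give an $M$-indiscernible sequence of pairwise disjoint cosets, contradicting S1. So it contains $G^{00}_M$. Conversely, $p$ generates $S$, and $\pr(p)\subseteq\pr(p)\pr(p)^{-1}\subseteq G^{00}_M$.
\end{proof}

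\subsection{Applying the theorem: a map to an algebraic group}

In this subsection $\U$ is a field of characteristic zero, $M$ is $\aleph_1$-saturated, and we assume
\begin{equation}\tag{$*$}
\U^{\alg}=\U M^{\alg},\qquad \dcl(B)=\acl(B)=M(B)^{\alg}\cap\U\quad\text{for all }B.
\end{equation}
We write $\dim$ for transcendence degree, and put $d=\max_{g\in G}\dim(g/M)$.

\begin{lem}\label{cancel}
\begin{enumerate}
\item If $g\in G$ is wide over $B$, then $\dim(g/B)=d$.
\item If $\gamma,y\in G\times H$, $y$ is wide over $M\gamma$, and both $y$ and $\gamma y$ are balanced, then $\gamma$ is balanced.
\end{enumerate}
In particular, if $p$ is wide and balanced, every element of $\St(p)$ is balanced.
\end{lem}

\begin{proof}
(1) Otherwise $g$ lies in a $B$-definable set $X\subseteq G$ all of whose elements have dimension less than $d$ over $B$. Let $(g_i)$ be a Morley sequence over $B$ in a global coheir of a type in $G$ of dimension $d$ over $M$. Then $\dim(g_0,\dots,g_d/B)=(d+1)d$. A common point of $g_0X,\dots,g_dX$ would bound this dimension by $d+(d+1)(d-1)$, which is smaller. So $g_0X$ divides over $M$, and $X\in\mu$, a contradiction.

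(2) Write $\gamma=(g,h)$ and $y=(y_1,y_2)$. From $h=(hy_2)y_2^{-1}$ we get $h\in\acl(M,g,y_1)$. In the same way $g\in\acl(M,h,y_1)$. By (1), $y_1$ is algebraically independent from $\gamma$ over $M$, so it can be dropped from both statements.
\end{proof}

We use Hrushovski's group configuration theorem for algebraically closed fields; see \cite[Chapter 5, Theorem 4.5]{Pil} and \cite[Section 1]{HP94}.

\begin{fact}\label{config}
Let $k$ be an uncountable algebraically closed field. Let $a,b,c,x,y,z$ be finite tuples in an extension of $k$, each of transcendence degree $d$ over $k$, and together of transcendence degree $3d$. Suppose that in each of the triples
\[
(a,b,c),\quad(b,x,y),\quad(a,y,z),\quad(c,x,z),
\]
every member is algebraic over $k$ and the other two. Then there are an algebraic group $H_0$ over $k$ and points $a_0,b_0,c_0=a_0b_0$ of $H_0$ that are interalgebraic over $k$ with $a,b,c$ respectively.
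\end{fact}

\begin{prop}\label{exist}
There are an algebraic group $H$ over $M$ and an idempotent type in $G\times H$.
\end{prop}

\begin{proof}
In $G$, take $a$ wide over $M$, $b$ wide over $Ma$, and $x$ wide over $M\cup\{a,b\}$. As in \cite{HP94}, put $c=ab$, $y=bx$ and $z=cx$. By Lemma \ref{cancel}(1), Fact \ref{config} applies over $M^{\alg}$ and gives $H_0,a_0,b_0,c_0$.

By $(*)$ there is a finite extension $M'/M$ over which $H_0$ is defined and such that the three points lie in $H_0(\U M')$. Let $H$ be the Weil restriction of $H_0$ from $M'$ to $M$. Since $\U M'=\U\otimes_MM'$, we have $H(\U)\cong H_0(\U M')$. Let $a',b',c'\in H(\U)$ correspond to $a_0,b_0,c_0$. Over $M^{\alg}$, the point $a'$ becomes the tuple of conjugates of $a_0$ over $\U$. All these conjugates are algebraic over $M(a)$, because $a$ is a tuple from $\U$. So $a'$ is interalgebraic with $a$ over $M$, and likewise for $b'$ and $c'$. Thus $u=(a,a')$, $v=(b,b')$ and $uv=(c,c')$ are balanced.

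Let $r=\tp(v/M)$ and $s=\tp(uv/M)$. The set $ur\cap s$ is wide, since it contains $uv$, which is wide over $Mu$. By the Erd\H os--Rado theorem there is an $M$-indiscernible sequence $(u_i)_{i<\omega}$ in $\tp(u/M)$ with each $u_i$ wide over $Mu_{<i}$. By S1 inside $s$, the set $u_0r\cap u_1r$ is wide. Hence $u_0^{-1}u_1$ lies in $\St(r)$, and is balanced by Lemma \ref{cancel}.

So $p=\tp(u_0^{-1}u_1/M)$ is wide and balanced. In the identity
\[
(u_0^{-1}u_1)(u_1^{-1}u_2)=u_0^{-1}u_2
\]
all three terms realize $p$, and the second is wide over $M$ and the first. Therefore $p\subseteq\St(p)$.
\end{proof}

The last step is the device by which Schur's theorem is deduced from Ramsey's. See \cite{MP} for other connections between stabilizers and such configurations.

\begin{thm}\label{chunk}
There are a connected algebraic group $H$ over $M$ and a homomorphism $\varphi:G^{00}_M\to H(\U)$ with Zariski dense image and finite central kernel, whose graph is type definable over $M$.
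\end{thm}

\begin{proof}
Take $p$ from Proposition \ref{exist} and $S$ from Theorem \ref{stab}. The last assertion of that theorem and Lemma \ref{cancel} show that every element of $S$ is balanced. So the type definable groups $\{g:(g,1)\in S\}$ and $F=\{h:(1,h)\in S\}$ consist of points of $M$, and are finite.

Replace $H$ by the Zariski closure of the second projection of $S$. This closure is defined over $M$, and it normalizes $F$. Now replace $H$ by $H/F$. Then $S$ becomes the graph of a homomorphism $\varphi$ with finite kernel and Zariski dense image. The preimage of the identity component of $H$, and the centralizer of $\ker\varphi$ in $G^{00}_M$, are type definable over $M$ and of finite index. So both equal $G^{00}_M$.
\end{proof}

\section{Groups with f-generics in NTP$_2$}\label{SGroups}

\begin{defi}
A global type $p$ in $G$ is \emph{strongly f-generic over $A$} if no left translate of $p$ forks over $A$. The group $G$ \emph{has strong f-generics} if it has such a type over some small model, and hence over every larger one.
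\end{defi}

\begin{fact}[{\cite[Theorem 2.9]{BYC}}]\label{chain}
In an NTP$_2$ theory, if $(b_i)_{i<\omega}$ is indiscernible over a model $M$ and $\phi(x,b_0)$ does not fork over $M$, then neither does $\phi(x,b_0)\wedge\phi(x,b_1)$.
\end{fact}

The following argument is that of \cite[Section 3]{MOS}, which adapts \cite{CS}. It is all that we need from the theory of f-generics.

\begin{prop}\label{ideal}
Suppose that the theory is NTP$_2$ and that $G$ has a strongly f-generic type over $M$. Then the ideal $\mu$ generated by the left translates of the definable subsets of $G$ that fork over $M$ is admissible.
\end{prop}

\begin{proof}
A strongly f-generic type contains no member of $\mu$, so $\mu$ is proper. Only S1 remains to be checked.

\begin{claim}
If $X\subseteq G$ is $B$-definable and $g$ is wide over $B$, then $X\in\mu$ if and only if $g^{-1}X$ forks over $M$.
\end{claim}

If $g^{-1}X$ forks, then $X\in\mu$ by definition. Conversely, let $X\subseteq\bigcup_{k<m}g_kD_k$, with each $D_k$ forking over $M$. After moving the $g_k$ and $D_k$ by an automorphism over $B$, we may assume that $g$ is wide over a set $B'\supseteq B$ over which they are all defined. Suppose that $g^{-1}X$ does not fork, and pick $c$ in it such that $\tp(c/B'g)$ does not fork over $M$. For some $k$, the element $h=g_k^{-1}g$ satisfies $hc\in D_k$. As $h$ is wide over $B'$, its type over $B'$ does not fork over $M$. By left transitivity, neither does $\tp(h,c/B')$. This contradicts $hc\in D_k$ and proves the claim.

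Now let $(b_i)$ be $M$-indiscernible, and suppose that the sets $X_i=\phi(G,b_i)$ are not in $\mu$. Take $g$ wide over $M$ and all the $b_i$. By Ramsey's theorem, compactness and the invariance of $\mu$, we may assume in addition that $(b_i)$ is $Mg$-indiscernible. The sets $g^{-1}X_i$ do not fork over $M$, so by Fact \ref{chain} neither does $g^{-1}(X_0\cap X_1)$. By the claim, $X_0\cap X_1\notin\mu$.
\end{proof}

\section{PRC fields}\label{SPRC}

\subsection{Preliminaries}

A field of characteristic zero is \emph{PRC} if every absolutely irreducible variety over it with a simple point in each real closure has a rational point. It is \emph{bounded} if it has finitely many extensions of each degree. A bounded PRC field has finitely many orders $<_1,\dots,<_n$. As in \cite{MOS}, we assume $n\geq1$.

Let $T$ be the theory of such a field, in the language of rings with the orders and with constants for a countable elementary submodel. In this section $M$ is any model of $T$, and $M^{(i)}$ is its real closure for $<_i$. The next two facts are classical when $M$ is real closed.

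\begin{fact}[\cite{Mon}]\label{prc}
\begin{enumerate}
\item Every definable set is existentially definable in the language of rings, with parameters \emph{(Lemma 3.5 and Corollary 3.6)}.
\item The monster model of $T$ is bounded, and $(*)$ holds over every small model \emph{(Lemma 2.6 and 3.3)}.
\item $T$ is NTP$_2$ \emph{(Theorem 4.21)}.
\end{enumerate}
\end{fact}

\begin{fact}[Prestel, Jarden; see {\cite[Fact 2.8]{Mon}}]\label{approx}
Let $V$ be a smooth absolutely irreducible variety over $M$, and let $O_i\subseteq V(M^{(i)})$ be non-empty and open, for $1\leq i\leq n$. Then some point of $V(M)$ lies in all the $O_i$.
\end{fact}

\subsection{The multi-topology}

For a variety $V$ over $M$, the \emph{multi-topology} $\tau$ on $V(M)$ is induced by the diagonal embedding in $\prod_iV(M^{(i)})$. It has a uniformly definable basis. Unless Zariski is mentioned, topological terms refer to $\tau$. Using affine charts, we regard $V(M)$ as a constructible subset of some $M^r$. We recall that a smooth morphism is open on $M^{(i)}$-points.

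A \emph{multi-cell} is a set $M^r\cap\bigcap_iC_i$, where $C_i\subseteq(M^{(i)})^r$ is a $(j_1,\dots,j_r)$-cell in the o-minimal sense, with the same indices $j_k\in\{0,1\}$ for all $i$. A finite union of multi-cells is \emph{multi-semialgebraic}.

\begin{lem}\label{qf}
A set is multi-semialgebraic if and only if it is quantifier-free definable.
\end{lem}

\begin{proof}
By quantifier elimination in real closed fields, the quantifier-free definable sets are the finite unions of sets $D=M^r\cap\bigcap_iD_i$, with $D_i$ semialgebraic over $M^{(i)}$. Let $x$ be a point of such a $D$ in an elementary extension. For each $i$, choose a cell $C_i\subseteq D_i$ over $M^{(i)}$ that contains $x$ and has dimension $\dim(x/M)$. If the $k$-th index of $C_i$ is $0$, then $x_k$ is algebraic over $M(x_1,\dots,x_{k-1})$. The converse follows by counting dimensions. So the $C_i$ have the same indices, and $x$ lies in an $M$-definable multi-cell contained in $D$. Now apply compactness.
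\end{proof}

\begin{lem}\label{sets}
Let $H$ be a connected algebraic group over $M$, and let $X\subseteq H(M)$ be definable.
\begin{enumerate}
\item $X$ is a finite union of sets $f(V(M))$, where $f:V\to H$ is a morphism over $M$, the variety $V$ is smooth and absolutely irreducible, and $V(M)$ is Zariski dense in $V$.
\item The closure and the interior of $X$ are quantifier-free definable.
\item If $X$ is Zariski dense, then its closure has non-empty interior.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is as in \cite[Lemma 3.8]{Mon}. By Fact \ref{prc}(1), $X$ is the image of the $M$-points of a possibly reducible variety. Replace that variety by the Zariski closure of its $M$-points. Its components then have Zariski dense $M$-points, so they are absolutely irreducible. Take their smooth loci, and treat the singular loci by induction on dimension.

(2) By Fact \ref{approx}, the closure of $f(V(M))$ consists of the points of $H(M)$ that lie in the closure of $f(V(M^{(i)}))$ for every $i$. This set is quantifier-free definable. For the interior, pass to complements.

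(3) One of the maps $f$ is dominant, hence smooth at some $v\in V(M)$. The description in (2) shows that the closure is a neighborhood of $f(v)$.
\end{proof}

\section{Type definable subgroups of algebraic groups}\label{SAlg}

In this section $M\prec\U$ is a small model of $T$, and $H$ is a connected algebraic group over $M$.

\begin{lem}\label{closure}
Let $K\leq H(\U)$ be Zariski dense and type definable over $M$. Its closure $\OK$ is an open subgroup. It is the intersection of a small directed family of symmetric, open, quantifier-free definable sets.
\end{lem}

\begin{proof}
Write $K$ as a directed intersection of symmetric $M$-definable sets $X_j$. By saturation, $\OK=\bigcap_j\overline{X_j}$. Each $X_j$ contains some $X_l^{-1}X_l$, so $\overline{X_j}$ is a neighborhood of $1$ by Lemma \ref{sets}(3). By saturation again, so is $\OK$. Hence the group $\OK$ is open, and it is the intersection of the interiors of the $\overline{X_j}$. These are quantifier-free definable by Lemma \ref{sets}(2).
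\end{proof}

\begin{fact}\label{covers}
Let $k$ be a field of characteristic zero and $H$ a connected algebraic group over $k$.
\begin{enumerate}
\item Let $\pi:\hH\to H$ be a finite \'etale cover over $k$, with $\hH$ absolutely irreducible, and let $e\in\hH(k)$ lie above $1$. Then $\hH$ has a structure of algebraic group over $k$, with identity $e$, for which $\pi$ is an isogeny with central kernel.
\item If $k$ is bounded and $\pi:\hH\to H$ is an isogeny over $k$, then $\pi(\hH(k))$ has finite index in $H(k)$.
\end{enumerate}
\end{fact}

For (1) over $k^{\alg}$, see \cite[Proposition 1.1(a)]{BS}, which also shows that every connected cover is Galois. The group law is determined by $e$, so it descends to $k$. For (2), the quotient embeds in $H^1(k,\ker\pi)$, which is finite by \cite[III.4.1]{Ser}.

\begin{lem}\label{isogeny}
Let $Y\subseteq H(M)$ be definable and Zariski dense. There is an isogeny $\pi:\hH\to H$ over $M$, with $\hH$ connected, such that $\pi^{-1}(Y^{-1}Y)$ has non-empty interior in $\hH(M)$.
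\end{lem}

\begin{proof}
Take a dominant $f:V\to H$ as in Lemma \ref{sets}(1), with $f(V(M))\subseteq Y$. Define $m:V\times V\to H$ by $m(u,v)=f(u)^{-1}f(v)$. Let $\hH$ be the normalization of $H$ in the relative algebraic closure of $M(H)$ in $M(V\times V)$. Then $\hH$ is absolutely irreducible, and $m$ factors as
\[
V\times V\xrightarrow{\ \widehat m\ }\hH\xrightarrow{\ \pi\ }H,
\]
where $\pi$ is finite and $\widehat m$ has absolutely irreducible generic fiber. Factor $f$ in the same way as $V\to V'\to H$.

We show that $\pi$ is \'etale, working over $M^{\alg}$. Let $H_0\subseteq H$ be a dense Zariski open set over which $V'\to H$ is \'etale. Fix $u\in V(M^{\alg})$, and consider the finite normal cover $\pi_u:\hH\to H$ given by $y\mapsto f(u)\pi(y)$. We have $\pi_u\circ\widehat m(u,\cdot)=f$. So $\pi_u$ is an intermediate cover of $V'\to H$, and is \'etale over $H_0$. In other words, $\pi$ is \'etale over $f(u)^{-1}H_0$. As $f$ is dominant, these sets cover $H$.

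For $u\in V(M)$, the point $\widehat m(u,u)$ is $M$-rational and lies above $1$. By Fact \ref{covers}(1), we can make $\pi$ an isogeny.

By generic smoothness, there is a dense Zariski open $\hH_0\subseteq\hH$ over which $\widehat m$ is smooth with absolutely irreducible fibers. Let $O$ be the set of points of $\hH_0(M)$ whose fiber has an $M^{(i)}$-point for every $i$. It is open by smoothness, and non-empty because $V(M)$ is Zariski dense. By Fact \ref{approx}, the fiber above any point of $O$ has an $M$-point. Hence $\pi(O)\subseteq Y^{-1}Y$.
\end{proof}

\begin{prop}\label{finite}
Let $K\leq H(\U)$ be Zariski dense and type definable over $M$, with no proper subgroup of finite index that is type definable over $M$. Let $X\supseteq K$ be $M$-definable. Then there is a type definable subgroup $K'$ of finite index in $\OK$ such that $K\subseteq K'\subseteq X$, and every element of $H(\U)$ that normalizes $K$ normalizes $K'$.
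\end{prop}

\begin{proof}
Choose a symmetric $M$-definable $Y\supseteq K$ with $Y^5\subseteq X$, and let $\pi$ be given by Lemma \ref{isogeny} for $Y$. Then $\pi^{-1}(Y^2)$ has non-empty interior in $\hH(\U)$, so $\pi^{-1}(Y^4)$ is a neighborhood of $1$.

The $M$-definable group $P=\pi(\hH(\U))$ has finite index in $H(\U)$ by Fact \ref{covers}(2), so it contains $K$. Hence $\pi^{-1}(K)\leq\hH(\U)$ is Zariski dense. Its closure $L$ is an open type definable subgroup, by Lemma \ref{closure}. Put $K'=\pi(L)$.

By continuity, $K\subseteq K'\subseteq\OK$. From $L\subseteq\pi^{-1}(K)\,\pi^{-1}(Y^4)$ we get $K'\subseteq X$. Since $\ker\pi$ is central, conjugation lifts to an algebraic action of $H$ on $\hH$. An element that normalizes $K$ therefore preserves $L$, and normalizes $K'$.

It remains to bound the index. Choose open semialgebraic neighborhoods $O_i$ of $1$ in $\hH(\U^{(i)})$ with $\hH(\U)\cap\bigcap_iO_i^{-1}O_i\subseteq L$. As $\pi$ is \'etale, $\Omega=H(\U)\cap\bigcap_i\pi(O_i)$ is a neighborhood of $1$. If $y\in\hH(\U)$ and $\pi(y)\in\Omega$, then for each $i$ we have $y\in z_iO_i$ for some $z_i\in\ker\pi(\U^{(i)})$. Two such points with the same tuple $(z_1,\dots,z_n)$ lie in the same left coset of $L$. So $\Omega\cap P$ meets only finitely many left cosets of $K'$. Every left coset of $K'$ in $\OK\cap P$ is dense in $\OK$, so it meets $\Omega$. Thus $K'$ has finite index in $\OK\cap P$, and hence in $\OK$.
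\end{proof}

\section{Definable groups with f-generics in PRC fields}\label{SMain}

\begin{defi}
A group is \emph{multi-semialgebraic} if its underlying set and the graphs of its multiplication and inversion are. A subset of a group is \emph{generic} if finitely many left translates of it cover the group. A map $f$ between subsets of groups is a \emph{local homomorphism} if $f(xy)=f(x)f(y)$ whenever $x$, $y$ and $xy$ are in its domain.
\end{defi}

The following is \cite[Theorem 6.2]{MOS}. The statement in the arXiv version introduces the finite central subgroup but does not display the quotient by it. The proof there passes to that quotient, and the introduction describes the result as an isogeny. We make the quotient explicit, and do not claim that $Z$ can be taken trivial.

\begin{thm}\label{main}
Let $M\models T$, and let $G$ be an $M$-definable group with strong f-generics. There are, all defined over $M$, a finite index subgroup $G_1\leq G$, a finite central subgroup $Z\leq G_1$, an algebraic group $H$, an open multi-semialgebraic neighborhood $W$ of $1$ in $H(M)$, and a multi-semialgebraic group $H'$, such that the following hold.
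\begin{enumerate}
\item $G_1/Z$ is definably isomorphic to a finite index subgroup of $H'$.
\item There are a definable injection $\iota:W\to H'$ and $a_1,\dots,a_s\in H'$ such that $\iota$ and $\iota^{-1}$ are local homomorphisms and the sets $a_j\iota(W)$ cover $H'$. The charts $a_j\iota(x)\mapsto x$ make $H'$ a definable $\tau$-manifold and a topological group.
\item There are a generic definable set $W^*\subseteq G_1$ and a definable local homomorphism $f:W^*\to W$ whose fibers are cosets of $Z$. Its image is dense in $W$ and has finite index in $W$, in the sense that finitely many translates of it cover $W$.
\end{enumerate}
\end{thm}

\begin{proof}
Once the formulas defining these objects are fixed, the conclusion is a first order condition on their parameters. So it is enough to find the objects in $\U$, with arbitrary parameters. We may also enlarge $M$, so that it is $\aleph_1$-saturated and $G$ has a strongly f-generic type over it.

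By Fact \ref{prc} and Proposition \ref{ideal}, Theorem \ref{chunk} applies. It gives $\varphi:G^{00}_M\to H(\U)$, with kernel $Z$ and image $K$. The centralizer $C_G(Z)$ contains $G^{00}_M$, so it has finite index in $G$. The quotient $G_0=C_G(Z)/Z$ is an $M$-definable group, since $<_1$ lets us choose representatives. Let $N=G^{00}_M/Z$, a normal subgroup of bounded index in $G_0$, and let $\psi:K\to N$ be the isomorphism induced by $\varphi^{-1}$.

By compactness there is a symmetric $M$-definable set $X\supseteq K$ such that $\psi$ extends to an $M$-definable injection $XXX\to G_0$ with
\[
\psi(xyz)=\psi(x)\psi(y)\psi(z)\qquad(x,y,z\in X).
\]
Let $G'$ be the subgroup generated by $\psi(X)$. Since $\psi(X)\supseteq N$, finitely many left translates of $\psi(X)$ cover $G_0$, and $G'$ is the union of those that it meets. So $G'$ is definable and of finite index, and its elements are products of a bounded number of elements of $\psi(X)$. Let $G_1$ be its preimage in $C_G(Z)$, so that $G'=G_1/Z$. Let $K'\subseteq X$ be given by Proposition \ref{finite}.

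\begin{nclaim}
There is a definable action $\alpha$ of $G'$ on $H$ by inner automorphisms, preserving $\OK$ and $K'$, such that for $g\in G'$, $k\in K'$ and $u\in H$,
\[
\psi(\alpha_g(k))=g\psi(k)g^{-1},\qquad\alpha_{\psi(k)}(u)=kuk^{-1}.
\]
\end{nclaim}

\begin{proof}
For $x\in X$ and $k\in K'$ we have $\psi(xkx^{-1})=\psi(x)\psi(k)\psi(x)^{-1}$. As $N$ is normal and $\psi$ is injective, $x$ normalizes $K$, and hence also $\OK$ and $K'$. For $g=\psi(x_1)\cdots\psi(x_r)$ with $x_i\in X$, let $\alpha_g$ be conjugation by $x_1\cdots x_r$. The first identity follows by induction on $r$. It determines $\alpha_g$ on the Zariski dense set $K$. So $\alpha_g$ depends only on $g$, and $\alpha$ is an action. It is definable because $r$ can be bounded. The second identity holds because $K'\subseteq X$.
\end{proof}

In the semidirect product $\OK\rtimes_\alpha G'$, let $\Delta=\{(k^{-1},\psi(k)):k\in K'\}$. By Claim 1, $\Delta$ is a subgroup that commutes with $\OK$ and is normalized by $G'$. It meets both factors trivially. Define
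\[
H'=(\OK\rtimes_\alpha G')/\Delta .
\]
We regard $G'$ as a subgroup of $H'$, and write $\iota:\OK\to H'$ for the embedding of the other factor. Then $\iota(\OK)$ is normal, $H'=\iota(\OK)G'$, and $\iota(\OK)\cap G'=\iota(K')$, with $\iota=\psi$ on $K'$. In particular $[H':G']=[\OK:K']$ is finite. Conjugation by any element of $H'$ acts on $\iota(\OK)$ as an inner automorphism of $H$ does on $\OK$.

\begin{nclaim}
The group $H'$ is definable, and the graph of $\iota$ is type definable.
\end{nclaim}

\begin{proof}
Let $t_1,\dots,t_m$ represent the left cosets of $K'$ in $\OK$. Identify $H'$ with $\{1,\dots,m\}\times G'$ through $(i,g)\mapsto\iota(t_i)g$. Then
\[
(i,g)(j,h)=\bigl(l,\ \psi(t_l^{-1}t_i\alpha_g(t_j))\,gh\bigr),\quad\text{where }t_i\alpha_g(t_j)\in t_lK'.
\]
For fixed $i$ and $j$, the last condition partitions $G'$ into $m$ type definable sets, which must therefore be definable. Finally, $\iota(u)=(l,\psi(t_l^{-1}u))$ for $u\in t_lK'$.
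\end{proof}

This proves (1), apart from multi-semialgebraicity. By Claim 2, Lemma \ref{closure} and compactness, there is a symmetric, open, quantifier-free definable set $W\supseteq\OK$ such that $\iota$ extends to a definable injection $WW\to H'$ with
\[
\iota(xy)=\iota(x)\iota(y)\qquad(x,y\in W).
\]
On $W$, both $\iota$ and its inverse are then local homomorphisms. The group $\iota(K)=N$ has bounded index in $H'$. So finitely many translates $a_1\iota(W),\dots,a_s\iota(W)$ cover $H'$. By injectivity on $WW$, it also follows that $W$ meets only boundedly many left cosets of $K$.

Give $H'$ the group topology for which $\iota:\OK\to H'$ is an open embedding. It exists because $H'$ acts on $\OK$ by homeomorphisms. Since $\iota(xu)=\iota(x)\iota(u)$ for $x\in W$ and $u\in\OK$, each map $x\mapsto a_j\iota(x)$ is an open embedding of $W$. For $x,y\in W$,
\[
a_i\iota(x)=a_j\iota(y)\iff\iota(yx^{-1})=a_j^{-1}a_i .
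\]
So either the two charts are disjoint, or the transition map is $x\mapsto c_{ij}x$ on $W\cap c_{ij}^{-1}W$, for a constant $c_{ij}\in H(\U)$. This proves (2).

\begin{nclaim}
The group $H'$ is definably isomorphic to a multi-semialgebraic group.
\end{nclaim}

\begin{proof}
Represent each element of $H'$ in the first chart that contains it. By the description of the overlaps, this identifies $H'$ with a quantifier-free definable subset of $W\times\{1,\dots,s\}$. The graph of inversion is a fiber of the graph of multiplication. So, by Lemma \ref{qf}, it suffices to show that each set
\[
D=\{(x,y,z)\in W\times W\times W:\ a_i\iota(x)\,a_j\iota(y)=a_k\iota(z)\}
\]
is quantifier-free definable.

Fix $x_0,y_0,z_0\in W$, and put $A=a_i\iota(x_0)$, $B=a_j\iota(y_0)$ and $C=a_k\iota(z_0)$. Let $\beta$ be an inner automorphism of $H$ with $\iota(\beta(u))=B^{-1}\iota(u)B$ for $u\in\OK$. For $u,v,w\in\OK$, a point $(x_0u,y_0v,z_0w)$ of $W\times W\times W$ lies in $D$ if and only if
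\[
\iota\bigl(\beta(u)\,v\,w^{-1}\bigr)=(AB)^{-1}C .
\]
This condition either never holds, or is the algebraic equation $\beta(u)vw^{-1}=c$ for a constant $c$. So $D$ agrees with a quantifier-free definable set on each left coset of $\OK\times\OK\times\OK$ that meets $W\times W\times W$. By Lemma \ref{closure} and compactness, the agreement extends to a quantifier-free definable set containing that coset. There are boundedly many such cosets, so finitely many of these sets cover $W\times W\times W$.
\end{proof}

For (3), let $W^*$ be the preimage in $G_1$ of $\iota(W)\cap G'$, and put $f(g)=\iota^{-1}(gZ)$. This is a definable local homomorphism whose fibers are cosets of $Z$. The set $W^*$ contains $G^{00}_M$, so it is generic. The image of $f$ contains $K$, so by saturation finitely many translates of it cover $W$. Finally, given $x\in W$, choose $t\in\OK$ with $\iota(x)\iota(t)\in G'$. Then $xtK\cap W\subseteq f(W^*)$, and $x$ lies in the closure of $xtK\cap W$. So $f(W^*)$ is dense in $W$.
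\end{proof}

\subsection{Additional comments}

\begin{itemize}
\item The hypothesis in \cite{MOS} that $M$ is $\omega$-saturated is not needed. Strong f-generics and NTP$_2$ enter only through Proposition \ref{ideal}, so Theorem \ref{main} holds for any definable group that carries an admissible ideal over some $\aleph_1$-saturated model.
\item The auxiliary results of \cite{MOS} are more general than ours. In particular, Theorem \ref{chunk} uses $(*)$, and does not replace their algebraic group chunk theorem for other algebraically bounded fields.
\end{itemize}

\end{document}
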